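\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Exact solution of the Fritzsch-like texture 4 zero fermion mass matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The viability of Fritzsch-like texture 4 zero Hermitian mass matrices is usually judged by numerical scans. We show that it is decided by the discriminant of one cubic, whose coefficients contain only the signed masses and the moduli of the mixing matrix, and we obtain every solution in closed form. For quarks there are exactly twelve solutions at the present central values. For leptons, inverted hierarchy and degenerate masses have repeatedly been reported as ruled out. We prove that both are allowed, for Dirac as well as Majorana neutrinos, throughout the $3\sigma$ ranges of the oscillation parameters and for every value of the Dirac phase. In particular, inverted Dirac neutrinos can always be accommodated if $m_3\ge0.031$ eV and never if $m_3\le0.010$ eV. A Majorana mass matrix with the same zeros and arbitrary phases is shown to obey an exact sum rule and, for inverted hierarchy, the bound $m_3>0.008$ eV.
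\end{abstract}

\section{Introduction}

The Standard Model accommodates the fermion masses and mixings without explaining them. One way to look for an underlying pattern, begun by Fritzsch \cite{fritzsch}, is to set some elements of the mass matrices to zero and ask whether the data can still be reproduced. A pair of symmetrically placed zeros is counted as one.

Gupta and Ahuja \cite{ga} have surveyed such textures for Hermitian matrices. For quarks, they found the texture 6 zero cases excluded, one Fritzsch-like texture 5 zero case marginally viable, and the Fritzsch-like texture 4 zero case viable in a numerically determined region. For leptons, they concluded that the last of these textures excludes both inverted hierarchy and degenerate neutrino masses. A scan, however, can overlook a narrow region, and it covers only the signs of the mass eigenvalues that were put into it.

In the present work we solve the Fritzsch-like texture 4 zero problem exactly, for all signs. Theorem \ref{main} gives a necessary and sufficient condition on the observables, counts the solutions and constructs them. It leads to a complete list of quark solutions (Theorem \ref{quark}). It also reverses the above conclusion for leptons, replacing it by a lower bound on the lightest mass (Theorem \ref{lepton}). Theorems \ref{sumrule} and \ref{majorana} treat a complex symmetric Majorana matrix. No scan or fit is used, and all numbers follow by direct arithmetic from the displayed formulas.

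The article is arranged as follows. Section \ref{sec:tex} defines the matrices and recalls earlier work. The exact relation to the mixing matrix is derived in Section \ref{sec:rel}, and the inputs are listed in Section \ref{sec:inp}. Quarks and leptons are treated in Sections \ref{sec:q} and \ref{sec:l} respectively. Section \ref{sec:sum} contains our conclusions.

\section{Texture specific mass matrices}\label{sec:tex}

\subsection{Quark mass matrices}

In the Fritzsch-like texture 4 zero case \cite{duxing} both matrices have the form
\begin{equation}\label{tex}
M_i=\begin{pmatrix}0&A_i&0\\A_i^*&D_i&B_i\\0&B_i^*&C_i\end{pmatrix},\qquad i=U,D,
\end{equation}
with $C_i$ and $D_i$ real. The physical phases are $\phi_1=\arg(A_U/A_D)$ and $\phi_2=\arg(B_U/B_D)$. Setting one or both of the $D_i$ to zero gives the Fritzsch-like texture 5 or 6 zero cases. A common permutation of the three indices has no physical effect, so our results hold for all six permuted forms of Eq.~(\ref{tex}).

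Branco, Emmanuel-Costa and Gonz\'alez Felipe \cite{branco} showed that three of these zeros can be produced by a change of weak basis, whereas all four together have physical content. The allowed parameters were then explored numerically \cite{xingzhang,verma}, giving the range $\phi_1\sim76^\circ$--$92^\circ$ quoted in \cite{ga}. Giraldo \cite{giraldo} solved the weak basis equations numerically in examples. In one of these the two lighter eigenvalues of each matrix have equal signs, a possibility that is usually left out. Xing and Zhao \cite{xingzhao} later found a further region, with $C_U/m_t\sim0.5$, which earlier scans had missed. Recent numerical surveys \cite{five,bagai} report that the texture 5 zero cases fail while Eq.~(\ref{tex}) survives. We are not aware of an earlier proof that any list of solutions is complete.

\subsection{Lepton mass matrices}

Ahuja {\it et al.} \cite{ahuja} imposed Eq.~(\ref{tex}) on the charged lepton matrix $M_l$ and on the Dirac neutrino matrix $M_{\nu D}$. They considered Dirac neutrinos, and also a seesaw with three equal heavy masses $m_R$, whose phases are adjusted so that the mixing matrix has the same form as in the Dirac case. The moduli of the eigenvalues of $M_{\nu D}$ are then
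\begin{equation}\label{mu}
\mu_i=m_i\quad\text{(Dirac)},\qquad \mu_i=\sqrt{m_Rm_i}\quad\text{(seesaw)}.
\end{equation}
In both cases they found no inverted or degenerate solution. This is the result reviewed in \cite{ga}, and later analyses reached the same conclusion \cite{later}.

One may instead put the zeros in the complex symmetric Majorana matrix itself \cite{xzlep}. For diagonal $M_l$, some permutations of that pattern are known to allow nearly degenerate masses \cite{fgm}. Parallel textures have also been studied by $\chi^2$ fits \cite{cebola}, and they remain in use in unified models \cite{chen}. A fit can locate individual viable points, and we claim no priority for such points. Our aim is to prove existence and exclusion over the whole experimentally allowed region.

\section{Relationship of mass matrices and mixing matrices}\label{sec:rel}

\subsection{Hermitian mass matrices}

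Let $(X,Y)$ denote $(M_U,M_D)$ or $(M_{\nu D},M_l)$. Their eigenvalues $x_i$ and $y_j$ may have either sign, and we assume $\det Y\ne0$. Every Hermitian pair with these eigenvalues and with mixing matrix $V$ is obtained from
\[
X=\diag(x_i),\qquad Y=V\diag(y_j)V^\dagger
\]
by a common unitary change of basis. For given $x_i$, $y_j$ and $V$, a {\it solution} is such a pair in which both matrices have the form (\ref{tex}). Pairs related by a common diagonal rephasing are identified.

Put $P_{ij}=|V_{ij}|^2$. Let $\hat x_i$ be the product of the two eigenvalues of $X$ other than $x_i$, and similarly for $\hat y_j$. Then
\begin{equation}\label{cubic}
p(z)=\det(X-zY)=a_0-a_1z+a_2z^2-a_3z^3,
\end{equation}
where, with $\adj$ denoting the adjugate,
\begin{equation}\label{coef}
\begin{aligned}
a_0&=x_1x_2x_3,& a_1&=\tr(Y\adj X)=\sum_{ij}P_{ij}\hat x_iy_j,\\
a_3&=y_1y_2y_3,& a_2&=\tr(X\adj Y)=\sum_{ij}P_{ij}x_i\hat y_j.
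\end{aligned}
\end{equation}
The discriminant of $p$ is
\begin{equation}\label{disc}
\Delta=a_1^2a_2^2-4a_0a_2^3-4a_1^3a_3+18a_0a_1a_2a_3-27a_0^2a_3^2.
\end{equation}
It is positive when $p$ has three distinct real roots and negative when $p$ has two non-real roots.

\begin{theorem}\label{main}
\begin{enumerate}
\item[(a)] If $\Delta>0$, there is no solution.
\item[(b)] If $\Delta<0$, there are exactly two solutions, one for each non-real root $w$ of $p$.
\item[(c)] If $\Delta=0$ and $X-wY$ has rank two at the repeated root $w$, there is exactly one solution.
\end{enumerate}
The rank condition holds whenever $\det[X,Y]\ne0$. Hence, in the presence of CP violation, a solution exists if and only if $\Delta\le0$.
\end{theorem}

\begin{proof}
For two matrices of the form (\ref{tex}),
\begin{equation}\label{fact}
p(z)=-(C_X-zC_Y)(A_X-zA_Y)(A_X^*-zA_Y^*).
\end{equation}
Since $\det Y=-|A_Y|^2C_Y\ne0$, the roots are
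\begin{equation}\label{roots}
c=C_X/C_Y,\qquad w=A_X^*/A_Y^*,\qquad w^*.
\end{equation}
Thus $\Delta=-4a_3^4\,|c-w|^4(\mathrm{Im}\,w)^2\le0$, which proves (a). Moreover $w$ is non-real if $\Delta<0$, and it is the real repeated root if $\Delta=0$.

Let $v,f,k$ be the orthonormal basis of a solution. The first columns of the two matrices give
\begin{equation}\label{vf}
Xv=A_X^*f,\qquad Yv=A_Y^*f,
\end{equation}
so $(X-wY)v=0$. Put $N=\adj(X-wY)$, so that $p'(w)=-\tr(NY)$. In case (b) the root is simple, so $N\ne0$ and the kernel of $X-wY$ is one dimensional. In case (c) this is assumed. Therefore $w$ determines $v$, then $f\propto Yv$, and then $k$, each up to a phase. Each $w$ gives at most one solution. The roots $w$ and $w^*$ in (b) give different solutions, because $A_X/A_Y$ is rephasing invariant.

Conversely, let $w$ be as in (b) or (c), and let $v$ be a unit vector with $Xv=wYv$. We claim that $v^\dagger Yv=0$. In case (b), $v^\dagger Xv=w\,v^\dagger Yv$ with both quadratic forms real and $w$ non-real, so both forms vanish. In case (c), $X-wY$ is Hermitian of rank two, so $N=\kappa vv^\dagger$ with $\kappa\ne0$, and $0=p'(w)=-\kappa\,v^\dagger Yv$. Hence $f=Yv/\|Yv\|$ is orthogonal to $v$. Complete $v,f$ to an orthonormal basis. Both $Xv$ and $Yv$ are multiples of $f$, so both matrices take the form (\ref{tex}).

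Finally, if $X-wY$ has rank at most one, then $[X,Y]=[X-wY,Y]$ has rank at most two and its determinant vanishes.
\end{proof}

The proof is constructive, since $v$ is proportional to any non-zero column of $N$. In particular,
\begin{equation}\label{recon}
|A_Y|^2=\frac{\tr(N^\dagger Y^2N)}{\tr(N^\dagger N)},\quad
C_Y=-\frac{a_3}{|A_Y|^2},\quad A_X=w^*A_Y,\quad C_X=c\,C_Y,
\end{equation}
and for either matrix $D=\tr M-C$ and $B=f^\dagger Mk$. The phase $\phi_1=-\arg w$ is thus the argument of a root of Eq.~(\ref{cubic}).

The algebra used here is classical. It is a standard fact that $v^\dagger Yv=0$ at a non-real root \cite{glr}. Also, exchanging the indices 2 and 3 makes Eq.~(\ref{tex}) anti-triangular, and the reduction of Hermitian pairs to that form was studied in general by Mehl \cite{mehl}. The existence part of Theorem \ref{main} is a $3\times3$ instance of that theory. What we add is its identification with the texture problem and the consequences below.

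To determine the sign of $\Delta$ we use, for $a_2\neq0$,
\begin{equation}\label{ratios}
\eta=\frac{a_1a_3}{a_2^2},\qquad \zeta=\frac{a_0a_3^2}{a_2^3},\qquad T=\frac{a_1^2}{a_0a_2}\quad(a_0\ne0).
\end{equation}
The substitution $z=a_2s/a_3$ turns $p$ into a non-zero multiple of
\begin{equation}\label{F}
F(s)=\zeta-\eta s+s^2-s^3.
\end{equation}

\begin{lemma}\label{sign}
\begin{enumerate}
\item[(i)] If $a_0a_2>0$ and $(\frac92-T)(1-4\eta)>\frac12$, then $\Delta<0$.
\item[(ii)] If $\zeta<0$ and $F(s)>0$ for some $s>0$, then $\Delta>0$.
\item[(iii)] If $a_1\ne0$, $|\eta|\le\frac18$ and $|a_0a_2|\le0.235\,a_1^2$, then $\Delta>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows on writing Eq.~(\ref{disc}) as
\[
\Delta=a_0a_2^3\left[\tfrac12-(\tfrac92-T)(1-4\eta)\right]-27a_0^2a_3^2.
\]
In (ii), $F$ has the signs $+,-,+,-$ at $-\infty,0,s,+\infty$, so it has three distinct real roots. For (iii), put $\xi=a_0a_2/a_1^2$. Since $4-18\eta>0$,
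\[
\frac{\Delta}{a_1^2a_2^2}=1-4\eta-\xi(4-18\eta)-27\xi^2\eta^2\ge0.06+0.23\eta-0.024>0.\qedhere
\]
\end{proof}

\subsection{Majorana mass matrix}

Let $Y=M_l$ be Hermitian and let $S$ be the complex symmetric Majorana matrix. A change of basis acts as $Y\to W^\dagger YW$ and $S\to W^\dagger SW^*$. We call the requirement $Y_{11}=Y_{13}=S_{11}=S_{13}=0$, with no restriction on the phases, the {\it general Majorana texture}. Define
\begin{equation}
X_S=S\,(Y^*)^{-1}S^*.
\end{equation}
This matrix is Hermitian and transforms like $Y$.

\begin{theorem}\label{sumrule}
The general Majorana texture implies the sum rule $\Delta(X_S,Y)=0$. Conversely, suppose that the sum rule holds and that $X_S-wY$ has rank two at the repeated root. Then there is a basis with this texture.
\end{theorem}

\begin{proof}
The antilinear map $Gv=Y^{-1}Sv^*$ satisfies $G^2=Y^{-1}X_S$. If the texture holds, the first basis vector obeys $Gv=\lambda v$ for some $\lambda$, and so $X_Sv=|\lambda|^2Yv$. Thus $X_S$ and $Y$ have the form (\ref{tex}) with $w=|\lambda|^2$ real, and $\Delta=0$.

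Conversely, let $v$ span the kernel of $X_S-wY$. As in Theorem \ref{main}(c), $v^\dagger Yv=0$. Since $w$ is real, $G^2(Gv)=G(wv)=w\,Gv$, so $Gv$ is a multiple of $v$. Hence $Sv^*$ is a multiple of $Yv$. Any orthonormal basis beginning with $v$ and $Yv/\|Yv\|$ then gives the four zeros.
\end{proof}

The sum rule is one real relation among the masses, the angles and the three CP phases. It is not an identity, since generic diagonal $S$ and $Y$ give $\Delta>0$.

\section{Experimental status of masses and mixing parameters}\label{sec:inp}

\subsection{Quark sector}

Our reference point consists of the central masses at the scale $m_Z$ \cite{huang}, in MeV, and the rounded central CKM moduli \cite{pdg}:
\begin{equation}\label{ref}
\begin{gathered}
(m_u,m_c,m_t)=(1.23,\,620,\,168260),\\
(m_d,m_s,m_b)=(2.67,\,53.16,\,2839),\\
|V_{us}|=0.2250,\quad|V_{cb}|=0.0418,\quad|V_{ub}|=0.00373,\quad|V_{td}|=0.00858.
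\end{gathered}
\end{equation}
The other $P_{ij}$ follow because each row and column sums to one. Most of our statements are proved on the following region around this point:
\begin{equation}\label{Q}
\begin{gathered}
0.0015\le m_u/m_c\le0.0025,\qquad0.003\le m_c/m_t\le0.004,\\
17\le m_s/m_d\le22,\qquad0.016\le m_s/m_b\le0.021,\\
0.222\le|V_{us}|\le0.228,\qquad0.0034\le|V_{ub}|\le0.004,\\
|V_{cb}|\le0.044,\qquad|V_{td}|\le0.0092.
\end{gathered}
\end{equation}
In this region $m_b/m_s\le62.5$ and $m_b/m_d\le1375$, and unitarity gives
\begin{equation}\label{P}
\begin{gathered}
P_{us},P_{cd}\in[0.0492,0.052],\qquad P_{ud},P_{cs}\in[0.946,0.951],\\
P_{cb},P_{ts}\le1-P_{tb}\le0.002.
\end{gathered}
\end{equation}

\subsection{Leptonic sector}

We write the PMNS matrix $U$ in the standard parametrization, so that $P_{i\alpha}=|U_{\alpha i}|^2$. The following region contains the $3\sigma$ ranges of \cite{nufit} for both hierarchies:
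\begin{equation}\label{L}
\begin{gathered}
0.275\le s_{12}^2\le0.345,\quad0.43\le s_{23}^2\le0.60,\quad0.020\le s_{13}^2\le0.025,\\
6.9\le\frac{\Delta m_{21}^2}{10^{-5}\,{\rm eV}^2}\le8.1,\quad
2.42\le\frac{|\Delta m_{3\ell}^2|}{10^{-3}\,{\rm eV}^2}\le2.61,\quad\delta_l\ \text{arbitrary}.
\end{gathered}
\end{equation}
Here $\ell=1$ for normal and $\ell=2$ for inverted hierarchy. For the charged leptons we use
\begin{equation}\label{CL}
0.0588\le r\equiv m_\mu/m_\tau\le0.0595,\qquad m_e/m_\mu\le0.0049,
\end{equation}
which covers both the pole and the running masses \cite{huang}. Cosmological limits on the sum of the neutrino masses are independent of the texture and are not imposed.

\section{Texture specific quark mass matrices}\label{sec:q}

The overall sign of a mass matrix has no physical effect. We therefore take
\[
x=(\sigma_um_u,\,\sigma_cm_c,\,m_t),\qquad y=(\sigma_dm_d,\,\sigma_sm_s,\,m_b),
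\]
and label the cases by the signs $(\sigma_u\sigma_c;\sigma_d\sigma_s)$. A matrix with a diagonal zero is not positive definite. So neither pair of signs can be $++$, and nine cases remain.

\subsection{Texture 6 and 5 zero matrices}

We first give a proof, valid for all signs, of the numerically known failure of the Fritzsch-like cases. It includes the one texture 5 zero case left viable in \cite{ga}.

\begin{proposition}\label{five}
In the region (\ref{Q}), every solution has $D_U>0.02\,m_t$ and $D_D>0.02\,m_b$.
\end{proposition}

\begin{proof}
In either sector, let $\lambda_j=\pm m_j$ be the eigenvalues, and let $v_j,f_j$ be the components of $v,f$ along the mass eigenvectors. Then
\begin{gather*}
m_j|v_j|=|A||f_j|,\qquad|A|^2|C|=m_1m_2m_3,\\
D=\sum_j\lambda_j|f_j|^2,\qquad C=\sum_j\lambda_j(1-|f_j|^2).
\end{gather*}
Since $1-P_{tb}\le0.002$, the numbers $|f_t|$ and $|f_b|$ differ by at most $0.045$.

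Suppose that $|f_b|<0.205$. Then $|f_t|<0.25$, so in both sectors $C>0.91m_3$ and $|A|^2<m_1m_2/0.91$. This gives $|v_b|<0.0011$ and $|v_t|<6\times10^{-5}$. From $v^\dagger M_Uv=0$ we have $m_c|v_c|^2\le m_u+m_t|v_t|^2$, so $|v_c|<0.0501$ and $|v_u|>0.998$. But then
\[
|v_b|\ge|V_{ub}||v_u|-|V_{cb}||v_c|-|v_t|>0.00112,
\]
which is a contradiction. Hence $|f_b|\ge0.205$ and $|f_t|\ge0.16$. The claim follows from $D\ge m_3|f_3|^2-m_2$.
\end{proof}

\subsection{Texture 4 zero matrices}

\begin{theorem}\label{quark}
At every point of the region (\ref{Q}):
\begin{enumerate}
\item[(a)] each of the four cases with $\sigma_u=-\sigma_c$ and $\sigma_d=-\sigma_s$ has exactly two solutions;
\item[(b)] the cases $(--;+-)$, $(--;-+)$ and $(-+;--)$ have none.
\end{enumerate}
At the reference point (\ref{ref}) and in a neighbourhood of it, the remaining cases $(--;--)$ and $(+-;--)$ have two solutions each. There are then exactly twelve solutions.
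\end{theorem}

\begin{proof}
Write $a_1=x_2m_tm_s\,g$ and $a_2=y_1y_2m_t\,h$, and put $R=m_s/m_d$. By Eq.~(\ref{coef}),
\begin{align*}
g&=\sum_{ij}P_{ij}\frac{x_1y_j}{x_im_s}=\frac{\sigma_dP_{ud}}{R}+\sigma_sP_{us}+g',\\
h&=\sum_{ij}P_{ij}\frac{x_im_b}{m_ty_j}\\
&=1+\frac{m_b}{m_s}\Big[\sigma_sP_{ts}+\sigma_dRP_{td}
+\sigma_c\frac{m_c}{m_t}(\sigma_sP_{cs}+\sigma_dRP_{cd})\Big]+h'.
\end{align*}
The remainder $g'$ comes from the $ub$ entry and the $c$ and $t$ rows. The remainder $h'$ comes from $P_{tb}-1$, the $cb$ entry and the $u$ row. Hence
\begin{align*}
|g'|&\le0.001+0.0025\times1.125+0.000625<0.0045,\\
|h'|&\le0.002+0.000008+0.01375<0.016.
\end{align*}

First let $\sigma_d=-\sigma_s$. Eq.~(\ref{P}) gives $|g|<0.009+0.0045=0.0135$ and
\[
h>1-62.5\,(0.002+0.004\times0.2)-0.016>0.8.
\]
Therefore
\begin{gather*}
|T|=\frac{m_c}{m_u}\frac{Rg^2}{h}<3.35,\qquad
|\eta|=\frac{m_cm_b}{m_tm_d}\frac{|g|}{h^2}<0.117,\\
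|\zeta|=\frac{m_um_cm_b^2}{m_t^2m_dm_sh^3}<0.007.
\end{gather*}
If $\sigma_u=-\sigma_c$, then $a_0a_2>0$ and $(\frac92-T)(1-4\eta)>0.6$. Lemma \ref{sign}(i) and Theorem \ref{main} give (a). If $\sigma_u=\sigma_c=-1$, then $\zeta<0$ and $F(\frac12)>0.125-0.059-0.007>0$. Lemma \ref{sign}(ii) then excludes the first two cases of (b).

Next consider $(-+;--)$. Now $g<-0.087$ and
\[
h>1-62.5\,(0.0039+0.004\times2.1)-0.016>0.2.
\]
Both $\eta$ and $\zeta$ are negative, and
\[
|\eta/\zeta|=|g|\,h\,\frac{m_tm_s}{m_um_b}>27.
\]
Thus $F(1)=\zeta-\eta>0$, and Lemma \ref{sign}(ii) completes (b).

For the last two cases, the coefficients (\ref{coef}) at the reference point are listed in Table \ref{tab}. To the digits shown, the monic cubics are respectively
\[
(z-0.2351)\big[(z-36.09)^2+52.0\big],\qquad(z+0.2392)\big[(z-35.89)^2+43.1\big].
\]
Both have $\Delta<0$, and by continuity this persists nearby.
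\end{proof}

\begin{table}[ht]
\centering
\begin{tabular}{|c|r|r|r|r|r|}\hline
$(\sigma_u\sigma_c;\sigma_d\sigma_s)$&$a_2/a_3$&$a_1/a_3$&$a_0/a_3$&$C_U/C_D$&$\phi_1$\\\hline
$(+-;+-)$&58.208&$-1.65$&318.43&58.33&$\pm91.5^\circ$\\
$(-+;+-)$&58.714&12.38&318.43&58.60&$\pm88.5^\circ$\\
$(+-;-+)$&60.117&27.73&318.43&59.74&$\pm85.3^\circ$\\
$(-+;-+)$&59.613&$-17.01$&318.43&59.98&$\pm94.6^\circ$\\
$(--;--)$&72.415&1371.5&318.43&0.2351&$\pm11.3^\circ$\\
$(+-;--)$&71.538&1314.0&$-318.43$&$-0.2392$&$\pm10.4^\circ$\\\hline
\end{tabular}
\caption{The twelve quark solutions at the reference point. Both signs of $\phi_1$ reproduce the same CKM matrix, including the sign of CP violation.}\label{tab}
\end{table}

In the first four rows, the two signs of $\phi_1$ correspond to the two regions of \cite{xingzhao}. These regions thus arise from the conjugate roots $w$ and $w^*$, and no further solution with these signs can exist. The fifth row contains the second example of \cite{giraldo}, which provides a check. With the inputs of that paper, the real root of Eq.~(\ref{cubic}) is $0.2469$, equal to the ratio $C_U/C_D=7.34102/29.738$ found there numerically. We have not met the solutions of the sixth row in the literature. The roots in the last two rows lie close to the real axis, and we do not claim that these solutions persist throughout the region (\ref{Q}).

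\section{Texture specific lepton mass matrices}\label{sec:l}

\subsection{Texture 4 zero Hermitian matrices}

Let $x_i=\pm\mu_i$, with $\mu_i$ given by Eq.~(\ref{mu}), and let $y=(\pm m_e,\pm m_\mu,m_\tau)$. We consider the spectra with
\begin{equation}\label{H}
\mu_1\le\mu_2\le1.02\,\mu_1,\qquad0\le t\equiv\mu_3/\mu_1\le1.45.
\end{equation}
In the region (\ref{L}) these include every inverted spectrum and every normal spectrum with $m_1\ge0.05$ eV, in both the Dirac and the seesaw case.

\begin{theorem}\label{lepton}
For all parameters satisfying Eqs.~(\ref{L}), (\ref{CL}) and (\ref{H}):
\begin{enumerate}
\item[(a)] if $t\ge0.52$, there are exactly two solutions with $x=(\mu_1,\mu_2,-\mu_3)$ and $y=(m_e,-m_\mu,m_\tau)$;
\item[(b)] if $t\le0.21$, there is no solution for any choice of signs;
\item[(c)] every solution has $|C_l|<8m_e$ and $x_2x_3y_\mu>0$.
\end{enumerate}
At $s_{23}^2=0.60$, part (a) holds for all $t\ge0.24$. So the constant $0.21$ in (b) cannot be raised to $0.24$.
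\end{theorem}

\begin{proof}
Define $X_{\alpha\alpha}=\sum_i|U_{\alpha i}|^2x_i$ and
\[
q_i=\sum_\alpha|U_{\alpha i}|^2\frac{y_\alpha}{m_\tau},\qquad
n=X_{ee}+\frac{y_e}{y_\mu}X_{\mu\mu}+\frac{y_e}{y_\tau}X_{\tau\tau}.
\]
Then $a_1=m_\tau\sum_iq_i\hat x_i$ and $a_2=y_\mu m_\tau n$. Also $|n-X_{ee}|\le0.0052\max_i\mu_i$.

{\it Bounds valid for all signs.} The $x_1$ term dominates $n$. Thus $n$ has the sign of $x_1$, and
\[
|n|\ge\big[c_{13}^2(c_{12}^2-1.02s_{12}^2)-1.45s_{13}^2-0.0076\big]\mu_1>0.25\,\mu_1.
\]
Since $\sum_i|q_i|\le1.06$ and $|\hat x_i|\le1.48\mu_1^2$,
\begin{equation}\label{small}
|\eta|\le0.0077\,\frac{\mu_1^2}{n^2}<\frac18,\qquad
|\zeta|=\frac{\mu_1\mu_2\mu_3\,m_e^2}{|n|^3m_\mu m_\tau}<0.0002.
\end{equation}
For every $\delta_l$,
\begin{align*}
|U_{\tau1}|&\ge s_{12}s_{23}-c_{12}c_{23}s_{13}>0.242,\\
|U_{\tau2}|&\ge c_{12}s_{23}-s_{12}c_{23}s_{13}>0.46.
\end{align*}
As $q_i\ge|U_{\tau i}|^2-r(1-|U_{\tau i}|^2)$, both $q_1$ and $q_2$ are positive. Further,
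\[
q_3=c_{13}^2(c_{23}^2\pm rs_{23}^2)+s_{13}^2\frac{y_e}{m_\tau},\qquad
\sum_iq_i=1\pm r+\frac{y_e}{m_\tau},
\]
where $\pm$ is the sign of $y_\mu$. Hence
\begin{equation}\label{q}
\begin{aligned}
y_\mu<0:&\quad0.355\le q_3\le0.534,\quad0.406\le q_1+q_2\le0.587,\\
y_\mu>0:&\quad q_3\ge0.424,\quad q_1+q_2\le0.636.
\end{aligned}
\end{equation}

{\it Part (a).} With the stated signs,
\[
n\ge(c_{13}^2-1.45s_{13}^2-0.0076)\mu_1>0.93\,\mu_1.
\]
So $a_0a_2>0$, and Eq.~(\ref{small}) gives $|\eta|<0.009$. Put $q'=q_1+q_2\mu_1/\mu_2$, which lies in $[0.398,0.587]$. Then $a_1=m_\tau\mu_1\mu_2(q_3-tq')$ and
\begin{equation}\label{T}
T=\frac{\mu_2}{rn}\left(\frac{q_3}{\sqrt t}-q'\sqrt t\right)^2.
\end{equation}
For $0.52\le t\le1.45$, the expression in parentheses lies between
\[
\frac{0.355}{\sqrt{1.45}}-0.587\sqrt{1.45}>-0.46
\quad\text{and}\quad
\frac{0.534}{\sqrt{0.52}}-0.398\sqrt{0.52}<0.46.
\]
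Therefore $T<1.02\times0.46^2/(0.0588\times0.93)<3.95$, and $(\frac92-T)(1-4\eta)>0.53$. Lemma \ref{sign}(i) and Theorem \ref{main} give (a). At $s_{23}^2=0.60$ one has $q_3\le0.358$ and $q'\ge0.57$, so the upper bound $0.46$ holds for all $t\ge0.24$.

{\it Part (b).} For $t\le0.21$ and any signs, Eq.~(\ref{q}) gives
\[
|a_1|\ge m_\tau\mu_1\mu_2\,[q_3-t(q_1+q_2)]\ge0.2317\,m_\tau\mu_1\mu_2.
\]
Since now $|n|\le1.0052\mu_2$,
\[
|a_0a_2|\le1.0052\,rt\,(m_\tau\mu_1\mu_2)^2\le0.01257\,(m_\tau\mu_1\mu_2)^2<0.235\,a_1^2.
\]
Lemma \ref{sign}(iii) gives $\Delta>0$. This includes the case $m_3=0$.

{\it Part (c).} By Eq.~(\ref{small}), $F(0.8)>0.128-0.1-0.0002>0$. So $F$ changes sign at some $s>0.8$, which corresponds to $z=ns/y_e$. For a solution, Eq.~(\ref{fact}) shows that $p$ changes sign only at $z=C_\nu/C_l$. Thus $|C_\nu/C_l|>0.2\mu_1/m_e$. Since $|C_\nu|\le\max_i\mu_i\le1.45\mu_1$, we obtain $|C_l|<7.25m_e$. Finally, Lemma \ref{sign}(ii) excludes $\zeta<0$, part (b) excludes $\zeta=0$, and $\zeta$ has the sign of $x_2x_3y_\mu$.
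\end{proof}

For inverted hierarchy, $m_1^2-m_3^2$ lies between $2.339\times10^{-3}$ and $2.541\times10^{-3}$ eV$^2$. Also $m_3/m_1=t$ in the Dirac case and $m_3/m_1=t^2$ in the seesaw case. This gives the first two rows of Table \ref{tab2}. Between the two limits on $m_3$, the sign of $\Delta$ decides each point.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|}\hline
&Inverted,&Inverted,&Normal,\\
&never allowed&always allowed&always allowed\\\hline
Dirac&$m_3\le0.010$&$m_3\ge0.031$&$m_1\ge0.05$\\
Seesaw&$m_3\le0.002$&$m_3\ge0.015$&$m_1\ge0.05$\\
General Majorana&$m_3\le0.008$&$m_3\ge0.031$&$m_1\ge0.05$\\\hline
\end{tabular}
\caption{Results valid throughout the region (\ref{L}), with masses in eV. The last row is Theorem \ref{majorana}. For Majorana neutrinos, ``allowed'' means for suitable Majorana phases.}\label{tab2}
\end{table}

As an explicit inverted Dirac solution, take $s_{12}^2=0.308$, $s_{23}^2=0.55$, $s_{13}^2=0.022$ and $\delta_l=270^\circ$, close to the best fit of \cite{nufit}. Let $x=(53.0,53.7,-20.0)$ meV and $y=(0.483,-101.77,1728.6)$ MeV. The roots of Eq.~(\ref{cubic}), in meV/MeV, are $106.83$ and $-0.05670\pm0.05528\,i$. The upper sign gives
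\begin{equation}
\begin{aligned}
(A,B,C,D)_l&=(412.92,\ 73.74,\ 0.4983,\ 1626.8)\ {\rm MeV},\\
(A,B,C,D)_\nu&=(32.699\,e^{i\phi_1},\ 0.3887\,e^{i\phi_2},\ 53.238,\ 33.462)\ {\rm meV},
\end{aligned}
\end{equation}
with $\phi_1=-135.7^\circ$ and $\phi_2=69.2^\circ$.

Part (c) accounts for the negative findings of \cite{ahuja,ga}. For inverted hierarchy, Ref.~\cite{ahuja} chose $x=(\mu_1,-\mu_2,-\mu_3)$ and $y_\mu=-m_\mu$. Then $x_2x_3y_\mu<0$, so that choice indeed has no solution. The exclusion belongs to the choice of signs and not to the texture.

For degenerate masses in normal order, solutions exist even with the signs used there. With the above angles and $y$, and $x=(80.0,-80.5,94.4)$ meV, one finds $q_i\simeq(0.168,0.365,0.408)$ and $n\simeq31.8$ meV. Hence $T\simeq1.2$ and $|\eta|<0.01$, and Lemma \ref{sign}(i) applies. Such solutions are easily missed, because (c) confines $D_l=\tr M_l-C_l$ to a few MeV at one end of a range of about $1.7$ GeV.

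The same bound shows that $D_l\ne0$. The Fritzsch-like texture 6 zero case, and the texture 5 zero case with $D_l=0$, therefore do exclude all the spectra (\ref{H}).

\subsection{Texture 4 zero matrices with arbitrary Majorana phases}

\begin{theorem}\label{majorana}
Assume Eqs.~(\ref{L}) and (\ref{CL}). The general Majorana texture can be realized, for suitable Majorana phases, whenever the Dirac case has a solution. For inverted hierarchy it requires $m_3>0.17\,m_1$, and hence $m_3>0.008$ eV, whatever the phases.
\end{theorem}

\begin{proof}
In a Dirac solution, a common diagonal rephasing makes the neutrino matrix real. It is then a symmetric matrix with the required zeros and with the same masses, angles and Dirac phase. This proves the first statement.

For the second, suppose that the texture holds with $t=m_3/m_1\le0.17$. Let $v,f$ be the first two basis vectors. Denote their components by $v_\alpha,f_\alpha$ in the charged lepton mass basis and by $v_i,f_i$ in the neutrino mass basis. The zeros give
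\begin{equation}\label{null}
\sum_\alpha y_\alpha|v_\alpha|^2=0,\quad y_\alpha v_\alpha=A_l^*f_\alpha,\quad
\sum_im_iv_i^2=0,\quad m_iv_i^*=S_{21}f_i.
\end{equation}
Here $S_{21}\ne0$. Otherwise $v$ would be the state $\nu_3$, and the first equation would fail because $|U_{\tau3}|^2\ge0.39>r$. The third equation gives $m_3|v_3|^2\le m_1|v_1|^2+m_2|v_2|^2$. With the fourth this becomes $|f_3|^2\le t(1-|f_3|^2)$, so
\begin{equation}\label{f3}
|f_3|^2<0.146.
\end{equation}

The third equation also gives $m_1|v_1|^2\le m_2|v_2|^2+m_3|v_3|^2$. Hence $v^\dagger Kv\le0$, where $K=\diag(1,-1.02,-0.17)$ in the neutrino mass basis. For the electron direction $e$, on the other hand, $e^\dagger Ke\ge0.291$. Put $\epsilon^2=1-|v_e|^2$. The matrix $ee^\dagger-vv^\dagger$ has eigenvalues $\epsilon,-\epsilon,0$, so $e^\dagger Ke-v^\dagger Kv\le2.02\,\epsilon$. Therefore
\[
|v_\mu|^2+|v_\tau|^2=\epsilon^2\ge0.0207.
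\]
The first equation in (\ref{null}) gives $|v_\mu|^2\le0.0049+|v_\tau|^2/r$. These two inequalities imply $|v_\tau|^2/r\ge0.0149$, and then $|v_\mu|^2\le1.33|v_\tau|^2/r$. By the second equation,
\[
\frac{|f_e|^2+|f_\mu|^2}{|f_\tau|^2}\le\Big(\frac{0.0049^2}{0.0149}+1.33\Big)r<0.0793.
\]
The angle $\arccos|a^\dagger b|$ between unit vectors obeys the triangle inequality. The angle between $f$ and the $\tau$ direction is below $15.8^\circ$. The angle between $\tau$ and $\nu_3$ is at most $\arccos\sqrt{0.39}<51.4^\circ$. Thus $|f_3|^2>\cos^2 67.2^\circ>0.15$, contradicting Eq.~(\ref{f3}).
\end{proof}

\section{Summary and Conclusion}\label{sec:sum}

In the presence of CP violation, two Hermitian mass matrices can be brought to the Fritzsch-like texture 4 zero form exactly when the discriminant (\ref{disc}) is not positive. When it is negative there are two solutions, both given in closed form. For a complex symmetric Majorana matrix, the inequality is replaced by a sum rule.

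For quarks, this completes the search for solutions at the present central values, where there are exactly twelve. Eight of them exist throughout the region (\ref{Q}), and no solution in that region reduces to a Fritzsch-like texture 5 or 6 zero case.

For leptons, the texture does not exclude inverted hierarchy or degenerate masses, contrary to \cite{ga,ahuja,later}. Both occur at every point of the $3\sigma$ region, for Dirac and for Majorana neutrinos. What the texture does predict for inverted hierarchy is a lower bound on the lightest mass, given in Table \ref{tab2}. For Dirac neutrinos it implies $\sum_im_i>0.11$ eV.

Our method relies on the two matrices having the zeros of Eq.~(\ref{tex}) in the same positions. The other texture 4 zero combinations listed in \cite{ga} are not treated here, and it would be interesting to find equally explicit criteria for them.

\end{document}
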